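# Extremal metrics for free boundary minimal surfaces in spherical and hyperbolic balls: existence, embeddedness and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev showed that the extremal metrics of two eigenvalue functionals $\Theta_{r,k}$ and $\Omega_{r,k}$ come from free boundary minimal immersions into spherical and hyperbolic balls of unspecified dimension. We show that in genus zero the extremal metrics for $k=1$ are exactly the metrics of embedded surfaces in the three-dimensional ball. We prove that $\Theta_{r,1}$ has a maximizer on every surface of genus zero, and in every genus when there are enough boundary circles. We also find the best constant in the upper bound for $\Theta_{r,k}$ in each genus.

## 1. Introduction

Let $\Sigma=\Sigma_{\gamma,b}$ be a compact connected orientable surface of genus $\gamma$ with $b\ge1$ boundary circles. Write $\eta$ for the outer conormal and $\Delta=\operatorname{div}\nabla$.

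Let $\kappa=\pm1$. Put $(\mathrm{cs},\mathrm{sn})=(\cos,\sin)$ if $\kappa=1$ and $(\cosh,\sinh)$ if $\kappa=-1$, and let $\mathrm{ct}=\mathrm{cs}/\mathrm{sn}$. We realize $\mathbb S^n_+$ and $\mathbb H^n$ as
$$\{x=(x_0,X)\in\mathbb R\times\mathbb R^n:\ x_0^2+\kappa|X|^2=1,\ x_0>0\},\qquad \langle x,y\rangle=\kappa x_0y_0+X\cdot Y .$$
The geodesic ball is $\mathbb B^n(r)=\{|X|\le \mathrm{sn}\,r\}$, with $r<\pi/2$ if $\kappa=1$.

Let $\sigma_0<\sigma_1\le\cdots$ be the eigenvalues of $\Delta\varphi+2\kappa\varphi=0$, $\partial_\eta\varphi=\sigma\varphi$. When $\kappa=1$, metrics are always required to have first Dirichlet eigenvalue greater than $2$. The functionals are
$$\Theta_{r,k}=(\sigma_0\cos^2r+\sigma_k\sin^2r)|\partial\Sigma|+2|\Sigma|\qquad(\kappa=1),$$
$$\Omega_{r,k}=(-\sigma_0\cosh^2r+\sigma_k\sinh^2r)|\partial\Sigma|+2|\Sigma|\qquad(\kappa=-1).$$
A free boundary minimal immersion $x:\Sigma\to\mathbb B^n(r)$ satisfies
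$$\Delta x=-2\kappa x,\qquad \partial_\eta X=(\mathrm{ct}\,r)X,\qquad \partial_\eta x_0=-\kappa x_0/\mathrm{ct}\,r. \tag{1}$$

### Known results

For $k=1$, the main theorem of Medvedev [M], which extends work of Lima and Menezes [LM], says:

> A metric is extremal for $\Theta_{r,1}$ or $\Omega_{r,1}$ if and only if it is induced by a free boundary minimal immersion into some $\mathbb B^n(r)$ and has $\sigma_1=\mathrm{ct}\,r$.

Ma and Medvedev [MM] extended this to higher dimensions. These results do not produce extremal metrics, and they do not say which surfaces satisfy $\sigma_1=\mathrm{ct}\,r$. The best results I know on these questions are as follows.

* **Bounds and existence.** One has $\Theta_{r,1}\le4\pi(1-\cos r)(\gamma+b)$ [LM], and $\Theta_{r,k}\le C(\Sigma)k\sin^2r$ with an unspecified constant [M]. A maximizer was known only on the disc [LM].
* **Euclidean balls.** Genus zero surfaces with $\sigma_1=1$ are embedded (Fraser and Schoen [FS]). The converse was proved by Chodosh and Gianocca [CG], and for annuli independently by Parise and Zhu [PZ].
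* **Curved balls.** Annuli in spherical caps with $\sigma_1=\cot r$ are critical spherical catenoids [LM, Theorem C]. Embedded annuli in caps are rotational [PZ]. In $\mathbb H^3$, the equality $\sigma_1=\coth r$ was known for geodesic discs and critical catenoids [M], and for embedded annuli with antipodal symmetry [L].

### New results

**Theorem A.** Let $\kappa=\pm1$, $n\geq 3$, and let $x:\Sigma_{0,b}\to\mathbb B^n(r)$ be a free boundary minimal immersion. Then $\sigma_1=\mathrm{ct}\,r$ if and only if $x$ is an embedding into a totally geodesic $\mathbb B^3(r)$.

Consequently, a metric on $\Sigma_{0,b}$ is extremal for $\Theta_{r,1}$ or $\Omega_{r,1}$ if and only if it is induced by a free boundary minimal embedding into $\mathbb B^3(r)$. The metric determines the embedding up to $O(3)$.

**Theorem B.** Let $0<r<\pi/2$.

1. For every $b\ge1$, the functional $\Theta_{r,1}$ attains its maximum on $\Sigma_{0,b}$ at a smooth metric. Hence every spherical cap $\mathbb B^3(r)$ contains an embedded free boundary minimal surface of genus zero with $b$ boundary circles. The areas of these surfaces increase strictly with $b$ and tend to $4\pi\sin^2r$.
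2. On the annulus, every maximal metric is that of a critical spherical catenoid $C\subset\mathbb B^3(r)$. Thus $\Theta_{r,1}\le2|C|$ is the sharp bound.
3. For every $\gamma\ge1$ and all $b\ge b_0(\gamma,r)$, the supremum of $\Theta_{r,1}$ on $\Sigma_{\gamma,b}$ is attained by the metric of a free boundary minimal immersion into $\mathbb B^{4\gamma+3}(r)$, possibly with interior branch points.

Let $\Lambda_k(\gamma)$ be the supremum of $\lambda_k\cdot\text{Area}$ over metrics on the closed orientable surface of genus $\gamma$, where $0=\lambda_0<\lambda_1\le\cdots$ are the Laplace eigenvalues.

**Theorem C.** For all $\gamma\ge0$, $k\ge1$ and $0<r<\pi/2$,
$$\sup_b\ \sup_g\ \Theta_{r,k}(\Sigma_{\gamma,b},g)=\Lambda_k(\gamma)\sin^2r .$$

In genus zero this value is $8\pi k\sin^2r$, by [KNPP].

I do not prove an existence theorem in $\mathbb H^n$, nor Medvedev's conjecture that embedded annuli in hyperbolic balls are rotational. Theorem A reduces that conjecture to the case $\sigma_1=\coth r$. Rigidity in that case is quoted in [L] from [M], but it does not appear in the version of [M] used here, and I do not use it.

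**Methods and credit.** The argument of [CG], as described in [PZ], uses a radial factor and a nonnegative divergence-free tensor. Section 3.2 uses the same mechanism, expressed through a convex body. Theorems B and C have Euclidean models in [FS] and [GKL]. Our main new device is the penalized functional $\mathcal F$ of Section 4. For it, cutting out a hole of radius $\varepsilon$ gains order $1/|\log\varepsilon|$ and costs only $O(\sqrt\varepsilon)$. Relaxation to measures follows [Ko], and the use of bounded and nonnegative potentials follows [GNS]. The idea of getting strong convergence from local stability appears in work of Petrides, Karpukhin–Stern and Vinokurov.

## 2. Nodal sets

Consider a form $\int_\Sigma(|\nabla\varphi|^2-\mu\varphi^2)-\int_{\partial\Sigma}\beta\varphi^2$ with $\mu,\beta$ bounded, and let $\varphi\not\equiv0$ lie in its kernel. At an interior zero, $\varphi$ is asymptotic to a nonzero homogeneous harmonic polynomial (Hartman–Wintner). If the form has index at most one, $\varphi$ has at most two nodal domains (Courant). The next lemma is Cheng's classical argument.

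**Lemma 1.** Suppose $\varphi$ has at most two nodal domains. Then it vanishes to order at most $2\gamma+1$ at each interior point. If $\gamma=0$ and $\varphi$ is continuous on $\Sigma$, no boundary circle contains four points at which its signs alternate. In particular, a form of index at most one has kernel of dimension at most $4\gamma+3$.

*Proof.* Fill the boundary circles with discs. At a zero $p$ of order $m$, there are $2m$ sectors of alternating sign. Both $\{\varphi>0\}$ and $\{\varphi<0\}$ are connected. Join $p$ to one point of each by $m$ disjoint arcs, one through each sector.

The resulting graph has $3$ vertices and $2m$ edges. Every face has at least four sides, so there are at most $m$ faces. Euler's inequality gives $3-2m+m\ge2-2\gamma$.

For the boundary statement, put $p$ in the filling disc and take $m=2$. Finally, each positive vanishing order contributes at most two dimensions to the kernel. ∎

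Write $X_a=a\cdot X$. In the next lemma (compare [FS, Proposition 8.1]) branch points are allowed. The maximum principle and Hopf's lemma for $\kappa x_0$ show that interior points map into the open ball, and that there are no boundary branch points.

**Lemma 2.** Let $x:\Sigma_{0,b}\to\mathbb B^n(r)$ be a branched free boundary minimal immersion. Suppose every nonzero $X_a$ has at most two nodal domains. Then $x$ is an unbranched embedding, and one of the following holds.

* Its image is a totally geodesic disc.
* After a rotation, $X$ takes values in $\mathbb R^3\setminus\{0\}$. The map $N=X/|X|$ is a homeomorphism onto the complement of $b$ smooth open discs in $S^2$ with disjoint closures, and is a diffeomorphism in the interior.

*Proof.* Reduce $n$ so that the components of $X$ are independent. By Lemma 1, the map $a\mapsto(X_a(p),dX_a(p))$ is injective at every interior point $p$. Hence $n\le3$ and $dX(p)\neq0$, so there are no branch points. If $n=2$, then $x$ is a covering of $\mathbb B^2(r)$, hence a diffeomorphism.

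Let $n=3$. In an oriented orthonormal frame put $u=\det(X,\partial_1X,\partial_2X)$. This function has no interior zero, so we may assume $u>0$ inside. Thus $N$ is a local diffeomorphism there. By (1), $u=0$ on $\partial\Sigma$.

Up to sign, $u$ is the zeroth component of the unit normal. So $\Delta u=-|A|^2u$, where $A$ is the second fundamental form. Hopf's lemma gives
$$0\ne\partial_\eta u=\pm A(\eta,\eta)\,\partial_\eta x_0 .$$
Since $A$ is trace-free, each boundary curve has nowhere vanishing geodesic curvature in $\partial\mathbb B^3(r)$.

Each boundary curve is simple. Indeed, suppose $N(p)=N(q)$ for distinct points of one boundary circle. For a suitable $p'$ near $p$ on that circle, the great circle through $N(p)$ and $N(p')$ crosses the curve transversally at $p$, $p'$ and $q$. The corresponding $X_a$ then changes sign at least four times, contrary to Lemma 1.

Take collar coordinates $(s,t)$, with $t$ the distance to $\partial\Sigma$. At $t=0$ we have $N_t=0$, and $\det(N,N_s,N_{tt})\ne0$ because $\partial_\eta u\neq 0$. Therefore $(s,\tau)\mapsto N(s,\sqrt\tau)$ is $C^1$, with invertible differential at $\tau=0$. So $N$ maps a thin collar homeomorphically to one side of the boundary curve.

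Attach the disc on the other side of each curve. This gives a local homeomorphism from a sphere to $S^2$, which must be a homeomorphism. ∎

## 3. Proof of Theorem A

For a free boundary minimal immersion put
$$Q(\varphi)=\int_\Sigma(|\nabla\varphi|^2-2\kappa\varphi^2)-\mathrm{ct}\,r\int_{\partial\Sigma}\varphi^2 .$$
Since $x_0>0$ on $\Sigma$, this form is positive definite on $H^1_0$. Its index is therefore the number of $\sigma_i$ below $\mathrm{ct}\,r$. By (1), $Q(x_0)<0$ and $X_a\in\ker Q$. Hence $\sigma_1=\mathrm{ct}\,r$ if and only if $\operatorname{ind}Q\le1$.

If $\operatorname{ind}Q\le 1$, Courant's theorem and Lemma 2 show that $x$ is an embedding into some $\mathbb B^3(r)$. We now prove the converse.

### 3.1. The two-piece property

This property goes back to Ros and to Lima and Menezes; for curved balls see Naff and Zhu [NZ]. We include a proof by a two-point maximum principle in the style of Brendle.

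**Lemma 3.** If $x:\Sigma\to\mathbb B^3(r)$ is a free boundary minimal embedding and $h=X_a$, then $\{h>0\}$ is connected.

*Proof.* Suppose $U,U'$ are distinct components. For $(p,q)\in U\times U'$ write $x=x(p)$, $y=x(q)$, and set
$$D=\tfrac12\langle x-y,x-y\rangle=\kappa-\langle x,y\rangle>0,\qquad G=\log\frac{D}{h(p)h(q)} .$$

*The sublevel sets of $G$ are compact.* Let $(p_j,q_j)\to(p,q)$ with $h(p)h(q)=0$. If $p\ne q$, then $G\to\infty$ because $x$ is injective.

If $p=q$, then $dh(p)=0$. Otherwise $\{h>0\}$ would be connected near $p$; at a boundary point this uses $\partial_\eta h(p)=0$. A coordinate segment from $p_j$ to $q_j$ meets $\{h=0\}$, so $h(p_j)$ and $h(q_j)$ are $o(|p_j-q_j|)$. Since $D\ge c|p_j-q_j|^2$, again $G\to\infty$.

*Boundary derivative.* At $p\in\partial\Sigma$ we have $\eta=(x\,\mathrm{cs}\,r-(1,0))/\mathrm{sn}\,r$. Hence
$$\partial_{\eta(p)}G=\frac{\kappa(y_0-\mathrm{cs}\,r)}{D\,\mathrm{sn}\,r}\ge0, \tag{2}$$
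with strict inequality if $q$ is interior. The same holds with $p$ and $q$ exchanged.

*Interior inequality.* The gradients of $G$ in the ambient space form are
$$\Gamma_p=\frac{x-y}{D}-\frac{(0,a)}{h(p)},\qquad \Gamma_q=\frac{y-x}{D}-\frac{(0,a)}{h(q)} .$$
The reflection $Rv=v-\langle v,x-y\rangle(x-y)/D$ exchanges $x$ and $y$. Direct computation gives
$$R\Gamma_p=\frac{h(q)}{h(p)}\Gamma_q,\qquad |\Gamma_p|^2=\frac{2h(q)}{Dh(p)}+\frac{|a|^2}{h(p)^2}>0 .$$

Suppose the intrinsic gradient $\nabla_qG$ vanishes. Then the planes $R(T_p\Sigma)$ and $T_q\Sigma$ make an angle $\theta\in[0,\pi/2]$ with $\sin\theta=|\nabla_pG|/|\Gamma_p|$. Choose orthonormal bases $e_i$ of $T_p\Sigma$ and $e_i'$ of $T_q\Sigma$ with $\sum\langle Re_i,e_i'\rangle=1+\cos\theta$. By (1),
$$\Delta_pG=\frac2D-\nabla_pG\cdot\nabla_p\log(Dh),\qquad\Delta_qG=\frac2D,\qquad\partial_{e}\partial_{e'}G=-\frac{\langle Re,e'\rangle}{D}.$$
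Consequently
$$\sum_i\operatorname{Hess}G\big((e_i,e_i'),(e_i,e_i')\big)\le C|\nabla_pG|, \tag{3}$$
with $C$ uniform on $\{G\le\min G+1\}$.

*Perturbation.* Choose a Morse function $\tau$ with $\partial_\eta\tau>0$. Move its critical points into $U'$ by a diffeomorphism equal to the identity near $\partial\Sigma$. For large $K$, the function $\chi=-e^{-K\tau}$ satisfies $\Delta\chi+C|\nabla\chi|<0$ on $\overline U$, and $\partial_\eta\chi>0$.

For small $\varepsilon>0$, the function $G(p,q)+\varepsilon\chi(p)$ attains its minimum in $\{G\le\min G+1\}$. By (2), first $p$ and then $q$ must be interior. Now (3) gives $0\le\varepsilon(C|\nabla\chi|+\Delta\chi)<0$, a contradiction. ∎

### 3.2. The index of $Q$

Let $x:\Sigma_{0,b}\to\mathbb B^3(r)$ be an embedding. By Lemma 3, Lemma 2 applies.

On a totally geodesic disc, the eigenfunctions in polar coordinates are
$$(m+\mathrm{cs}\,t)\Big(\frac{\mathrm{sn}\,t}{1+\mathrm{cs}\,t}\Big)^me^{\pm im\theta},\qquad m\geq 0.$$
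Their eigenvalues are $\mathrm{ct}\,r+(m^2-1)/(\mathrm{sn}\,r\,(m+\mathrm{cs}\,r))$. So $\sigma_1=\mathrm{ct}\,r$, with multiplicity two.

Otherwise write $X=\rho N$ with $\rho=|X|$, and orient $\Sigma$ so that $N$ preserves orientation. From (1),
$$\operatorname{div}(\rho^2\nabla N)=-\rho^2|\nabla N|^2N,\qquad\partial_\eta N=0,\qquad Q(\rho f)=\int_\Sigma\rho^2\big(|\nabla f|^2-|\nabla N|^2f^2\big). \tag{4}$$

Below, subscripts denote derivatives in an oriented orthonormal frame. Define $Y:\Sigma\to\mathbb R^3$ by the classical Lelieuvre formulas
$$Y_1=-X\times X_2=-\rho^2N\times N_2,\qquad Y_2=X\times X_1=\rho^2N\times N_1 .$$
This one-form is closed because $X\times\Delta X=0$. It vanishes along $\partial\Sigma$ because $X\times\partial_\eta X=0$. In genus zero the boundary circles generate homology. So $Y$ exists and is constant on each boundary circle. Moreover,
$$N\cdot dY=0,\qquad dY(v)\cdot dN(v)=\rho^2\det(N,N_1,N_2)|v|^2\ge0 .$$

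Transfer $Y$ to $N(\Sigma)$ and extend it continuously by constants over the complementary discs. Put $H(\xi)=\xi\cdot Y(\xi/|\xi|)$. Away from the cones over the boundary curves, $H$ has gradient $Y(\xi/|\xi|)$ and nonnegative Hessian. The gradient is continuous across the cones. So $H$ is convex on every line that avoids $0$ and meets the cones finitely often. Such lines are dense, so $H$ is convex. It is therefore the support function of a compact convex set $K$.

For $f\in C^\infty(S^2)$ define the quadratic form
$$\mathcal B(f)=\int_{S^2}H\det(\nabla^2f+fI).$$
If $f$ is the support function of a body $L$, this is three times the mixed volume of $K,L,L$. Minkowski's quadratic inequality [S, Theorem 7.3.1] states that then
$$\mathcal B(f,1)^2\ge\mathcal B(f)\,\mathcal B(1). \tag{5}$$
Inequality (5) is unchanged when a constant is added to $f$. Since $f$ plus a large constant is a support function, (5) holds for all smooth $f$.

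We claim that $2\mathcal B(f)=-Q(\rho\, f\circ N)$. Let $Z(\xi)=\nabla f+f\xi$, so that $dZ=\nabla^2f+fI$ and
$$2\mathcal B(f)=\int_{S^2}Y\cdot d(Z\times dZ).$$
Apply Stokes' theorem on $\Sigma$ and on the discs. The boundary terms cancel. Write $f,Z$ also for their pullbacks by $N$. Since $Y_i$ and $Z_i$ are orthogonal to $N$, we get
$$2\mathcal B(f)=\int_\Sigma\big[Y_2\cdot(Z\times Z_1)-Y_1\cdot(Z\times Z_2)\big]=\int_\Sigma\rho^2f\,\nabla N\cdot\nabla Z .$$
Since $df=Z\cdot dN$, equation (4) gives
$$\operatorname{div}(\rho^2\nabla f)=\rho^2\nabla N\cdot\nabla Z-\rho^2|\nabla N|^2f,\qquad \partial_\eta f=0.$$
Multiplying by $f$ and integrating proves the claim.

In particular $\mathcal B(1)>0$. By (5), $Q$ has index at most one on the functions $\rho\,f\circ N$. These include all smooth functions with compact support in the interior, and they have arbitrary smooth boundary values. So they are dense in $H^1(\Sigma)$. Hence $\operatorname{ind}Q\le1$.

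The statement on extremal metrics now follows from Medvedev's theorem. For uniqueness, note that the components of $X$ span $\ker Q$, by Lemma 1 or by the computation on the disc. The metric also determines $x_0$, through its Dirichlet problem. A second embedding therefore has the form $(x_0,TX)$ with $T$ linear and $|TX|=|X|$. The directions of $X$ fill an open subset of the unit sphere of its span, so $T$ is an isometry on that span. ∎

## 4. A relaxed functional and the proof of Theorem C

From now on $\kappa=1$. For a finite measure $V$ on $\Sigma$, which may charge $\partial\Sigma$, define
$$Q_V(\varphi)=\int|\nabla\varphi|^2-\int\varphi^2dV,\qquad J(V)=\sup_{w|_{\partial\Sigma}=1}\Big\{\int(w^2-1)\,dV-\int|\nabla w|^2\Big\},$$
$$\mathcal F(V)=V(\Sigma)\sin^2r-J(V)\cos^2r .$$
Test functions are Lipschitz, and only the conformal class of $\Sigma$ matters. We record some simple properties.

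* In $J$ it suffices to take $w-1$ compactly supported in the interior.
* $J$ is nonnegative, convex and weakly lower semicontinuous.
* $J$ is monotone on nonnegative measures, since there $w$ may be replaced by $\max(|w|,1)$.

Call $V$ *regular* if $V=\mu\,dA+\beta\,dL$ with $\mu,\beta$ bounded, where $dL$ is boundary length. For regular $V$ we may use $H^1$ test functions.

For a metric $g$, put $V=2dA+\sigma_kdL$. Then $\operatorname{ind}Q_V\le k$. The variational characterization of $\sigma_0$ gives $J(V)\le-\sigma_0|\partial\Sigma|-2|\Sigma|$. Hence
$$\Theta_{r,k}(\Sigma,g)\le\mathcal F(V). \tag{6}$$
For a free boundary minimal immersion with $\sigma_k=\cot r$, the function $w=x_0/\cos r$ shows that both sides equal $2|\Sigma|$.

**Lemma 4.** For every $g$ and $\varepsilon>0$ there is a regular $V'\ge0$ with $\operatorname{ind}Q_{V'}\le k$ and $\mathcal F(V')\ge\Theta_{r,k}(\Sigma,g)-\varepsilon$.

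*Proof.* If $\sigma_k\ge0$, take $V'=V$. Otherwise, for $q>2$ let $h$ minimize $Q_V(h)+\frac4q\int|h|^qdA$ on $H^1$. By truncation we may take $0\le h\le1$.

Put $V'=2h^qdA$. The Euler–Lagrange equation gives
$$Q_V(h\varphi)=\int h^2|\nabla\varphi|^2+Q_V(h,h\varphi^2)=\int h^2|\nabla\varphi|^2-\int\varphi^2dV'\le Q_{V'}(\varphi).$$
So $\operatorname{ind}Q_{V'}\le k$. Comparing $h$ with the constant $1$ gives
$$V'(\Sigma)=-Q_V(h)\ge V(\Sigma)-4|\Sigma|/q .$$
Finally, $J(V')\le J(2dA)=J(V)$. Take $q$ large and use (6). ∎

**Upper bound in Theorem C.** Embed $\Sigma$ conformally in a closed surface $S$ of genus $\gamma$. Let $\Lambda_k(S)$ be the supremum of $\lambda_k\cdot\text{Area}$ in the conformal class of $S$. We claim that every regular $V\ge0$ with $\operatorname{ind}Q_V\le k$ satisfies
$$V(\Sigma)\le\Lambda_k(S)\le\Lambda_k(\gamma). \tag{7}$$

Assume $V\neq0$. The eigenvalue $\lambda_k$ of the quotient $\int_S|\nabla\varphi|^2/\int\varphi^2dV$ is at least $1$. Spread $\beta\,dL$ over a thin collar, and then approximate the resulting density in $L^2(S)$ by smooth positive ones. The forms $\int\varphi^2dV$ converge in norm on $H^1(S)$, so masses and eigenvalues converge. This proves (7). Lemma 4 and $J\ge0$ now give the upper bound.

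**Sharpness.** Choose a metric on $S$ with $\lambda_k>2$ and with $2|S|$ close to $\Lambda_k(\gamma)$. Remove discs of radius $\delta^2$ centred at a maximal $4\delta$-separated set, and call the result $\Sigma_\delta$. This is the classical "crushed ice" construction.

The removed area tends to zero, and harmonic extension $H^1(\Sigma_\delta)\to H^1(S)$ is uniformly bounded. Hence the $k$-th Neumann eigenvalue of $\Sigma_\delta$ exceeds $2$ for small $\delta$. Otherwise, weak limits of extended eigenfunctions would give $\lambda_k(S)\le2$.

Integration along rays in the discs of radius $4\delta$ shows that the first Dirichlet eigenvalue satisfies $\lambda^D\ge c/(\delta^2|\log\delta|)$. Writing $w=1+\psi$, we obtain
$$J(2dA)\le\sup_\psi\int\big(4\psi-(\lambda^D-2)\psi^2\big)\le\frac{4|S|}{\lambda^D-2}\longrightarrow0 .$$

Fix a small $\delta$. Let $w$ solve $\Delta w+2w=0$ with $w=1$ on $\partial\Sigma_\delta$, and put $m=-\partial_\eta w>0$. Then $\int m\,dL=J(2dA)+2|\Sigma_\delta|$.

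Change the metric conformally, by uniformly bounded factors that equal $1$ outside shrinking collars, so that the boundary length element becomes $m\,dL$. The eigenvalues converge to those of
$$\Delta\varphi+2\varphi=0,\qquad \partial_\eta\varphi=\sigma m\varphi .$$
For this problem $\sigma_0=-1$, with eigenfunction $w$, and $\sigma_k>0$ by the Neumann bound. So the limit of $\Theta_{r,k}$ is at least $2|\Sigma_\delta|\sin^2r-J(2dA)\cos^2r$. Letting $\delta\to0$ proves Theorem C. ∎

## 5. Proof of Theorem B

Call $V$ *admissible* if it is finite, nonnegative and atomless, and $\operatorname{ind}Q_V\le1$. The last condition is equivalent to
$$\min_{t\in\mathbb R}\int(\varphi-t)^2dV\le\int|\nabla\varphi|^2\quad\text{for all Lipschitz }\varphi. \tag{8}$$
Let $M_{\gamma,b}$ be the supremum of $\mathcal F$ over admissible measures on all conformal surfaces $\Sigma_{\gamma,b'}$ with $1\le b'\le b$. By Lemma 4,
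$$\Theta_{r,1}(\Sigma_{\gamma,b},g)\le M_{\gamma,b}. \tag{9}$$
Define the thresholds $t_0=M_{0,1}$ and $t_\gamma=\Lambda_1(\gamma-1)\sin^2r$ for $\gamma\ge1$.

We use the following known results.

* **(U)** Every compact bordered Riemann surface is conformal to a closed surface of constant curvature with open geodesic discs removed, the discs having disjoint closures (Koebe; [Ha], [Ma]).
* **(H)** A nonzero atomless measure on $S^2$ can be moved by a Möbius map to have centre of mass zero (Hersch).
* **(D)** If closed Riemann surfaces $S_j$ of genus $\gamma\ge1$ leave every compact subset of moduli space, then $\limsup\Lambda_1(S_j)\le\Lambda_1(\gamma-1)$ ([P1], [KM]).
* **(G)** $8\pi=\Lambda_1(0)<\Lambda_1(1)<\Lambda_1(2)<\cdots$ ([P2], [KPS]).
* **(R)** A weakly harmonic $H^1$ map from a surface into a closed manifold, with free boundary on a smooth closed submanifold, is smooth up to the boundary ([He], [Sc]).

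Results (D) and (G) are needed only in positive genus.

### 5.1. Smoothing, and adding a hole

**Lemma 5.** On a fixed $\Sigma$, the supremum of $\mathcal F$ over admissible measures equals its supremum over regular admissible measures. In particular $M_{\gamma,b}\le\Lambda_1(\gamma)\sin^2r$.

*Proof.* Let $V$ be admissible with $\mathcal F(V)>0$. At an arbitrarily small loss in $\mathcal F$, we may delete $V$ on $\{0<\operatorname{dist}(\cdot,\partial\Sigma)<\delta\}$.

The mean $\ell(\varphi)=V(\Sigma)^{-1}\int\varphi\,dV$ is bounded in the $H^1$ norm. If not, there are Lipschitz $\varphi_j\to0$ in $H^1$ with $\ell(\varphi_j)=1$. By (8), $\varphi_j\to1$ in $L^2(V)$. Applying (8) to $\psi\varphi_j$ shows that every Lipschitz $\psi$ is constant $V$-almost everywhere. This is impossible for a nonzero atomless measure.

Choose vector fields $v_1,\dots,v_m$ tangent to $\partial\Sigma$ which span $T\Sigma$ in the interior and $T\partial\Sigma$ on the boundary. Let $T_a$ be the time-one flow of $\sum a_iv_i$. Let $V'$ be the average of $(T_a)_*V$ against a smooth probability density concentrated near $a=0$. Then $V'$ is regular.

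Represent $\ell$ by $L^2$ coefficients acting on $\varphi$ and $\nabla\varphi$. Continuity of translations in $L^2$ shows that the functional $\varphi\mapsto\ell(\varphi\circ T_a)-\ell(\varphi)$ tends to zero in norm as $a\to0$. It also vanishes on constants. Thus, given $\varepsilon>0$, for small $a$ we have
$$\int(\varphi\circ T_a-\ell(\varphi))^2dV\le\int|\nabla(\varphi\circ T_a)|^2+V(\Sigma)\big(\ell(\varphi\circ T_a)-\ell(\varphi)\big)^2\le(1+\varepsilon)\int|\nabla\varphi|^2 .$$
So $V'/(1+\varepsilon)$ is admissible. A change of variables and the convexity of $J$ give $J(V'/(1+\varepsilon))\le J(V)$. The last assertion follows from (7). ∎

**Lemma 6.** Let $V=\mu\,dA+\beta\,dL$ be regular and admissible, with $J(V)<\infty$.

1. $Q_V$ is coercive on $H^1_0$, and $J(V)$ is attained by a unique $w_*$, which satisfies $w_*\ge1$.
2. If $\mu\not\equiv0$, then $\Sigma$ minus a small interior disc carries an admissible measure with strictly larger $\mathcal F$.

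*Proof.* (1) Let $\psi>0$ be the Dirichlet ground state of $Q_V$. If $Q_V(\psi)\le0$, then $\int\psi\,dV>0$. The test functions $1+t\psi$ would then give $J=\infty$. So $Q_V$ is coercive, and the rest follows by strict concavity and truncation.

(2) Let $B_\varepsilon$ be a coordinate disc of radius $\varepsilon$ about an interior point $p$. Let $V_\varepsilon$ be the restriction of $V$ to $\Sigma_\varepsilon=\Sigma\setminus B_\varepsilon$.

Take $\varphi$ on $\Sigma_\varepsilon$ with $\int\varphi\,dV_\varepsilon=0$ and $\int\varphi^2dV_\varepsilon=1$. Solve
$$\int_\Sigma\nabla\psi\cdot\nabla\zeta=\int\varphi\zeta\,dV_\varepsilon\qquad\text{for all }\zeta\in H^1(\Sigma).$$
By (8), $\|\nabla\psi\|_{L^2}\le1$. Interior $H^2$ estimates bound $\nabla\psi$ in $L^4$ near $p$, so $\|\nabla\psi\|_{L^2(B_\varepsilon)}\le C\sqrt\varepsilon$. Taking $\zeta$ to be the harmonic extension of $\varphi$ gives
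$$1\le(1+C\sqrt\varepsilon)\|\nabla\varphi\|_{L^2(\Sigma_\varepsilon)} .$$
Thus $(1-C\sqrt\varepsilon)V_\varepsilon$ is admissible.

Next let $w=1$ on $\partial\Sigma_\varepsilon$, and extend $w$ by $1$. Then
$$\int(w^2-1)\,dV_\varepsilon-\int|\nabla w|^2=J(V)-Q_V(w_*-w).$$
By the strong maximum principle, $w_*(p)>1$. So $w_*-w$ vanishes on $\partial\Sigma$ and exceeds a fixed positive constant on $B_\varepsilon$. Coercivity and the capacity of $B_\varepsilon$ give
$$J(V_\varepsilon)\le J(V)-c/|\log\varepsilon| .$$
This gain exceeds the $O(\sqrt\varepsilon)$ loss of mass. ∎

### 5.2. Compactness

**Lemma 7.** Suppose $M_{\gamma,b}>t_\gamma$. Then $M_{\gamma,b}$ is attained. Moreover, on a fixed $\Sigma$, every weak limit of a regular maximizing sequence is admissible and attains $M_{\gamma,b}$.

*Proof.* Take a maximizing sequence $(\Sigma_j,V_j)$ with $V_j$ regular. By (7), the masses and the numbers $J(V_j)$ are bounded. Realize $\Sigma_j\subset S_j$ as in (U).

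If $\gamma=0$, use (H) to give $V_j$ centre of mass zero. If $\gamma\ge1$, then (7) and (D) show that $S_j$ stays in a compact subset of moduli space. In either case, pass to a subsequence so that the metrics converge smoothly on a fixed closed surface $S$, the centres and radii of the discs converge, and $V_j\to V$ weakly. Note that $V(S)\sin^2r\ge M_{\gamma,b}>0$.

Let $O$ be the complement of the closed limit discs of positive radius. Passing to the limit in (8) gives
$$\min_t\int(\varphi-t)^2dV\le\int_O|\nabla\varphi|^2\qquad\text{for }\varphi\in\operatorname{Lip}(S). \tag{10}$$

*There are no atoms.* Logarithmic cutoffs in (10) show that $V$ is either atomless or a single atom. For $\gamma=0$, the centre of mass excludes a single atom.

For $\gamma\ge1$, let $\chi$ be a cutoff equal to $1$ near the atom and supported in a coordinate disc. By (H), there is a conformal embedding $\xi_j$ of that disc into $S^2$ with $\int\chi\xi_j\,dV_j=0$. Then (8) gives
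$$\int\chi^2dV_j\le8\pi+\int|\nabla\chi|^2 .$$
The last integral can be made arbitrarily small. Hence $V(S)\le8\pi$, contrary to $M_{\gamma,b}>t_\gamma$.

*The limit surface.* By (10), $O$ is nonempty. So the limit circles touch each other or themselves at only finitely many points. Let $P$ consist of these points and the limit discs of radius zero. The measure $V$ is carried by $\overline O\setminus P$.

Logarithmic cutoffs at $P$ extend (10) to bounded, locally Lipschitz functions of finite energy on $\overline O\setminus P$. Testing with locally constant functions shows that $V$ is carried by the closure of a single component $O'$ of $O$.

If $w-1$ has compact support in $O'\setminus P$, then
$$\int(w^2-1)\,dV-\int|\nabla w|^2\le\liminf J(V_j)<\infty .$$
By cutoffs, this also holds for compact support in $O'$. Large constants $w$ therefore rule out $O'=S$.

So $O'$ is bounded by finitely many circular arcs. It is conformal to the interior of a compact bordered surface $\Sigma'$. By Carathéodory's theorem and reflection, the identification extends smoothly to the boundary outside finite sets. Thus $V$ defines an admissible measure on $\Sigma'$ with $\mathcal F(V)\ge M_{\gamma,b}$.

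By Lemma 5 and $M_{\gamma,b}>t_\gamma$, the genus of $\Sigma'$ is $\gamma$. Hence its boundary circles correspond to distinct components of $S\setminus O'$. Each such component contains a limit disc of positive radius. So $\Sigma'$ has at most $b$ boundary circles, and $M_{\gamma,b}$ is attained.

*Fixed $\Sigma$.* We only need to exclude convergence to a single atom. For $\gamma\ge1$ this was done above.

For $\gamma=0$, convergence to an atom forces the normalizing Möbius maps to diverge. A subsequence of them then converges to a constant, locally uniformly away from one point. That point lies in at most one of the closed discs, so at most one limit disc has positive radius. The construction above then gives $M_{0,b}\le M_{0,1}$, a contradiction. ∎

### 5.3. The Euler–Lagrange equation and regularity

Fix a background metric on $\Sigma=\Sigma_{\gamma,b'}$, where $b'\le b$, and put $n=4\gamma+3$. Let $\mathcal C_j$ be the set of admissible measures $V\le j(dA+dL)$. It is weakly compact, so $\mathcal F$ attains its maximum on it.

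**Lemma 8.** Let $V$ maximize $\mathcal F$ on $\mathcal C_j$, with $\mathcal F(V)>0$. Then there is $x=(x_0,X)\in H^1(\Sigma,\mathbb R^{n+1})$ such that:

1. $\int\nabla x\cdot\nabla\psi=\int x\cdot\psi\,dV$ for all $\psi\in H^1$ with $\psi_0\in H^1_0$;
2. $x_0\ge\cos r$, with equality on $\partial\Sigma$;
3. $|x|\le1$, and $V=j(dA+dL)$ on $\{|x|<1\}$.

If $\mathcal F(V)=M_{\gamma,b}$, then $x$ can be chosen weakly conformal.

*Proof.* Put $x_0=w_*\cos r$, with $w_*$ as in Lemma 6. By coercivity, $\mathcal F$ is differentiable at $V$ in regular directions $W$, and
$$d\mathcal F(W)=\int(1-x_0^2)\,dW .$$

Let $E=\ker Q_V$. By Lemma 1, $\dim E\le n$. Consider the convex set of directions $W=V'-V$ with $0\le V'\le j(dA+dL)$.

Suppose the form $\dot Q_W(e)=-\int e^2dW$ is positive definite on $E$. Then $V+tW$ is admissible for small $t>0$, by first-order perturbation theory. Hence $d\mathcal F(W)\le0$.

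So the convex set of pairs $(d\mathcal F(W),\dot Q_W|_E)$ misses the open cone of pairs with both entries positive. Finite-dimensional separation gives $\lambda\ge0$ and $X\in E^n$, not both zero, with
$$\lambda\,d\mathcal F(W)-\int|X|^2dW\le0\quad\text{for all such }W .$$
If $\lambda=0$, then $W=-V$ gives $\int|\nabla X|^2=\int|X|^2dV=0$, so $X=0$. We may therefore take $\lambda=1$.

Now $\int(1-|x|^2)\,dW\le0$ for all such $W$. Thus $V=0$ on $\{|x|>1\}$ and $V=j(dA+dL)$ on $\{|x|<1\}$. Properties (1) and (2) hold by construction.

To prove $|x|\le1$, let $y=(1-1/|x|)_+x$. Then $y_0\ge0$, $y=0$ $V$-almost everywhere, and $|\nabla y|^2\le\nabla x\cdot\nabla y$. Since $x_0\in W^{2,p}$ and $\partial_\eta x_0\le0$,
$$\int|\nabla y|^2\le\int\nabla x\cdot\nabla y\le\int x\cdot y\,dV=0 .$$
So $y$ is constant, and hence zero.

If $\mathcal F(V)=M_{\gamma,b}$, include in the same separation argument all smooth variations of the background metric, keeping the measure fixed. Let $\dot{\mathcal E}$ denote the resulting variation of the Dirichlet integral. The variations of $\mathcal F$ and $Q_V(e)$ are $\dot{\mathcal E}(x_0)$ and $\dot{\mathcal E}(e)$. Metric variations form a vector space, so $\dot{\mathcal E}(x_0)+\dot{\mathcal E}(X)=0$ for all of them. This says that $x$ is weakly conformal. ∎

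**Proposition 9.** Suppose $M_{\gamma,b}>t_\gamma$. Then there is a branched free boundary minimal immersion $\Sigma_{\gamma,b}\to\mathbb B^n(r)$ with $\sigma_1=\cot r$ and $\Theta_{r,1}=M_{\gamma,b}$.

*Proof.* Let $\Sigma$ carry a maximizer from Lemma 7, and let $V_j$ maximize $\mathcal F$ on $\mathcal C_j$. By Lemma 5, $\mathcal F(V_j)\to M_{\gamma,b}$. By Lemma 7, a subsequence converges weakly to an admissible maximizer $V$.

Let $x^j$ be given by Lemma 8. Testing with $x^j-(\cos r,0)$ gives $\int|\nabla x^j|^2\le V_j(\Sigma)\le C$. Also, $\{|x^j|<1\}$ has area at most $C/j$. So along a subsequence $x^j\rightharpoonup x$ in $H^1$, where $|x|=1$ and $x$ satisfies Lemma 8(2).

*Step 1: $x$ is smooth.* Let $\mathsf A$ be a smooth field of skew matrices whose entries $\mathsf A_{0i}$ vanish near $\partial\Sigma$. Testing with $\mathsf Ax^j$ and passing to the limit gives
$$\int\nabla x\cdot(\nabla \mathsf A)x=0 .$$
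By density, this holds for all skew $\mathsf A\in H^1$ with $\mathsf A_{0i}\in H^1_0$.

Let $\psi=(\psi_0,\Psi)\in H^1\cap L^\infty$ satisfy $\psi\cdot x=0$ and $\psi_0\in H^1_0$. Put
$$\mathsf A'=\frac{\Psi\otimes X-X\otimes\Psi}{\sin^2r},\qquad \psi'=\psi-\mathsf A'x,\qquad \mathsf A=\mathsf A'+\psi'\otimes x-x\otimes\psi' .$$
Then $\psi'\in H^1_0$ and $\psi=\mathsf Ax$. Hence $\int\nabla x\cdot\nabla\psi=0$. So $x$ is weakly harmonic into $\mathbb S^n$, with free boundary on $\{x_0=\cos r\}$.

By (R), $x$ is smooth. It satisfies $-\Delta x=|\nabla x|^2x$ and $\partial_\eta X=\beta X$ for a smooth function $\beta$.

*Step 2: $V$ has smooth densities.* Put $d_j=x^j-x$. Since $V$ is atomless, each point has a neighbourhood $U$ with $V_j(U)\le V_j(\Sigma)/4$ for large $j$. For a cutoff $\chi$ supported in $U$, (8) and Cauchy–Schwarz give
$$\tfrac34\int\chi^2|d_j|^2dV_j\le\int|\nabla(\chi d_j)|^2 .$$
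On the other hand, $|x^j|\le1=|x|$ implies $x^j\cdot d_j\le\frac12|d_j|^2$. Testing Lemma 8(1) with $\chi^2d_j$ and using $d_j\rightharpoonup0$, we get
$$\int|\nabla(\chi d_j)|^2=\int\chi^2x^j\cdot d_j\,dV_j+o(1)\le\tfrac12\int\chi^2|d_j|^2dV_j+o(1).$$
Hence $\int|d_j|^2dV_j\to0$.

We can now pass to the limit in Lemma 8(1) for smooth $\psi$. Compare the result with the equations of Step 1. Since $x_0>0$ inside and $X\ne0$ on $\partial\Sigma$, we obtain
$$V=|\nabla x|^2dA+\beta\,dL .$$

*Step 3: conformality.* Apply Lemma 8 to $V$ itself, with $j$ larger than both of its densities. This gives a weakly conformal map $\tilde x$ with $|\tilde x|=1$. It is smooth by linear elliptic regularity, and nonconstant because $V\ne0$.

By Lemma 8(1) and (2), $\tilde x$ is harmonic, takes values in $\mathbb B^n(r)$, and meets the boundary orthogonally. So it is a branched free boundary minimal immersion.

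In the induced metric, (1) gives $V=2dA+\cot r\,dL$. Since $V$ is admissible, $\sigma_1=\cot r$. By the equality case noted after (6), $\Theta_{r,1}=\mathcal F(V)=M_{\gamma,b}$.

Finally, $\Sigma$ has exactly $b$ boundary circles. Otherwise Lemma 6 would give a value larger than $M_{\gamma,b}$. ∎

### 5.4. Conclusion

*The disc.* Let $V\ne0$ be admissible on the disc. Hersch's degree argument, applied to the automorphisms of the disc, gives a conformal diffeomorphism $x$ onto $\mathbb B^2(r)$ with $\int X\,dV=0$. Use $w=x_0/\cos r$ in $J$, and then (8):
$$\mathcal F(V)\le\int|X|^2dV+\int|\nabla x_0|^2\le\int|\nabla x|^2=2|\mathbb B^2(r)| .$$
So the geodesic disc attains $M_{0,1}$.

*Genus zero.* By Lemma 6, $M_{0,b}>M_{0,1}=t_0$ for every $b\ge2$. So Proposition 9 applies. By Courant's theorem and Lemma 2, the resulting map is an unbranched embedding into $\mathbb B^3(r)$. Its metric is smooth, and it is maximal by (9).

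The area of this surface is $M_{0,b}/2$. It increases strictly with $b$ by Lemma 6, and tends to $4\pi\sin^2r$ by Theorem C. This proves (1).

*The annulus.* Every maximal metric is extremal, so it comes from a free boundary minimal annulus with $\sigma_1=\cot r$. By [LM, Theorem C], this annulus is a critical spherical catenoid. This proves (2).

*Positive genus.* The numbers $M_{\gamma,b}$ are nondecreasing in $b$. By Theorem C, (9), Lemma 5 and (G),
$$\lim_{b\to\infty}M_{\gamma,b}=\Lambda_1(\gamma)\sin^2r>t_\gamma .$$
So Proposition 9 applies for all large $b$.

Adding a small positive multiple of a bump function to the conformal factor near each branch point gives smooth metrics. Their areas and eigenvalues converge to those of the branched metric. With (9), this shows that $M_{\gamma,b}$ is the supremum of $\Theta_{r,1}$. This proves (3). ∎

## References

[CG] O. Chodosh, M. Gianocca, preprint (2026); result and method as described in [PZ, §1].

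[FS] A. Fraser, R. Schoen, *Sharp eigenvalue bounds and minimal surfaces in the ball*, Invent. Math. 203 (2016).

[GKL] A. Girouard, M. Karpukhin, J. Lagacé, *Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems*, Geom. Funct. Anal. 31 (2021).

[GNS] A. Grigor'yan, N. Nadirashvili, Y. Sire, *A lower bound for the number of negative eigenvalues of Schrödinger operators*, J. Differential Geom. 102 (2016).

[Ha] A. Haas, *Linearization and mappings onto pseudocircle domains*, Trans. Amer. Math. Soc. 282 (1984).

[He] F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, 2nd ed., Cambridge University Press, 2002.

[KM] M. Karpukhin, V. Medvedev, *On the Friedlander–Nadirashvili invariants of surfaces*, Math. Ann. 379 (2021).

[KNPP] M. Karpukhin, N. Nadirashvili, A. Penskoi, I. Polterovich, *An isoperimetric inequality for Laplace eigenvalues on the sphere*, J. Differential Geom. 118 (2021).

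[Ko] G. Kokarev, *Variational aspects of Laplace eigenvalues on Riemannian surfaces*, Adv. Math. 258 (2014).

[KPS] M. Karpukhin, R. Petrides, D. Stern, *Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces*, preprint (2025).

[L] C. Lima, *On uniqueness of free boundary minimal annuli in geodesic balls of $\mathbb S^3_+$ and $\mathbb H^3$*, arXiv:2503.16763.

[LM] V. Lima, A. Menezes, *Eigenvalue problems and free boundary minimal surfaces in spherical caps*, arXiv:2307.13556.

[M] V. Medvedev, *On free boundary minimal submanifolds in geodesic balls in $\mathbb H^n$ and $\mathbb S^n_+$*, arXiv:2311.02409.

[Ma] B. Maskit, *Canonical domains on Riemann surfaces*, Proc. Amer. Math. Soc. 106 (1989).

[MM] T. Ma, V. Medvedev, *Some new functionals related to free boundary minimal submanifolds*, arXiv:2504.05160.

[NZ] K. Naff, J. J. Zhu, *Free boundary and capillary minimal surfaces in spherical caps I: Low genus*, arXiv:2512.12877.

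[P1] R. Petrides, *Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces*, Geom. Funct. Anal. 24 (2014).

[P2] R. Petrides, *Geometric spectral optimization on surfaces*, preprint (2024).

[PZ] D. Parise, J. J. Zhu, *Uniqueness of free boundary minimal annuli*, arXiv:2609.17512.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[Sc] C. Scheven, *Partial regularity for stationary harmonic maps at a free boundary*, Math. Z. 253 (2006).
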